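\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{assum}{Assumption}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Soc}{Soc}

\newcommand{\free}[1]{\langle #1 \rangle}
\newcommand{\s}{\subseteq}
\newcommand{\vn}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Left Noetherian structure algebras of finite set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
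\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The first main theorem of Colazzo, Jespers, Kubat and Van Antwerpen in arXiv:2305.06023 asserts that the
    structure algebra $K[M(X,r)]$ of every finite left non-degenerate solution $(X,r)$ of the Yang--Baxter
    equation is left Noetherian. We show that this assertion is false: a solution on four points is a
    counterexample over every field. We then determine exactly when $K[M(X,r)]$ is left Noetherian, by a
    finite test involving the diagonal map and the left derived solution. The proof is short, and the only ring
    theory it needs is Hilbert's basis theorem. As consequences we obtain new proofs of left Noetherianity for
    bijective, idempotent and left derived solutions, and for solutions with a bijective diagonal map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yang--Baxter equation arose in the work of Yang \cite{Ya} and Baxter \cite{Ba}. Its combinatorial form,
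proposed for study by Drinfeld \cite{Dr}, asks for a set $X$ and a map $r\colon X\times X\to X\times X$ such that
\[(r\times{\id})({\id}\times r)(r\times{\id})=({\id}\times r)(r\times{\id})({\id}\times r).\]
We call such a pair $(X,r)$ a \emph{solution} and write $r(x,y)=(\lambda_x(y),\rho_y(x))$. It is \emph{finite} if
$X$ is finite, and \emph{left non-degenerate} if every $\lambda_x$ is a permutation of $X$. Its
\emph{structure monoid} is
\[M(X,r)=\free{X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\text{ for all }x,y\in X},\]
and its \emph{structure algebra} over a field $K$ is the monoid algebra $K[M(X,r)]$.

Gateva-Ivanova and Van den Bergh \cite{GVdB} proved that this algebra is Noetherian for finite non-degenerate
involutive solutions. Jespers, Kubat and Van Antwerpen \cite{JKVA} extended this to bijective solutions.
Left Noetherianity was later established for finite left non-degenerate solutions that are left derived, that
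have a bijective diagonal map \cite{CJVV}, or that are idempotent \cite{Idem}. These results lead to the
following question.

\begin{prob}
    Which finite left non-degenerate solutions have a left Noetherian structure algebra?
\end{prob}

According to \cite[Theorem~1 and Corollary~3.2]{CJKV}, all of them do. That statement admits no proof at full
strength, simple or otherwise, because it is false. In Section~\ref{sec:counter} we prove the following by
direct computation, and we locate the faulty step in \cite{CJKV}.

\begin{theorem}\label{theorem:A}
    Let $X=\mathbb{F}_2\times\mathbb{F}_2$ and
    \[r((g,i),(h,j))=\bigl((g+h,j),(0,ij(1+h))\bigr).\]
    Then $(X,r)$ is a left non-degenerate solution and, for every field $K$, the algebra $K[M(X,r)]$ is right
    Noetherian but not left Noetherian. Moreover, there is a left non-degenerate solution on six points whose
    structure algebra does not satisfy the ascending chain condition on two-sided ideals.
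\end{theorem}

In Section~\ref{sec:lnoeth} we prove the strongest statement that can take its place. For a left
non-degenerate solution, define the \emph{diagonal map} $q\colon X\to X$ and the maps $\sigma_y\colon X\to X$ by
\[q(x)=\lambda_x^{-1}(x)\quad\text{and}\quad\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x)).\]
A point $p\in X$ is \emph{$q$-periodic} if $q^m(p)=p$ for some $m\ge1$.

\begin{theorem}\label{theorem:B}
    Let $(X,r)$ be a finite left non-degenerate solution, let $M=M(X,r)$ and let $K$ be a field.
    The following conditions are equivalent:
    \begin{enumerate}
        \item $K[M]$ is left Noetherian.
        \item $M$ satisfies the ascending chain condition on left ideals.
        \item For each $x\in X$ there are a $q$-periodic point $p$ and integers $k,l\ge0$ with
        $\sigma_x^k(p)=\sigma_x^l(x)$.
    \end{enumerate}
\end{theorem}

In Section~\ref{sec:classes} we check these conditions for all the classes of solutions mentioned above,
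and for two further classes to which the general assertion is applied in \cite{CJKV}.

The argument in \cite{CJKV} reduces the problem to the left Noetherianity of the algebra of a left derived
monoid. This is \cite[Theorem~5.3]{CJVV}, which is obtained there from an ideal chain and a study of its
Rees factors. We use neither that theorem nor any result of \cite{CJKV}. Both steps are replaced by a single
induction (Proposition~\ref{prop:main}), which also reproves the Noetherian part of \cite[Theorem~5.3]{CJVV}.

Several ideas are nevertheless borrowed. Passing to idempotent powers of the maps $\sigma_x$, so that the
corresponding multiples of generators commute in front of suitable elements, comes from \cite[Section~5]{CJVV}.
Sorting elements by their left divisors is the method of \cite{Nilp} and \cite{CJKV}.
Lemma~\ref{lem:multiples}, and the way it is used to split off a right factor lying in the socle, come from
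the correct first half of \cite[Section~3]{CJKV}. We have not found the counterexample or the criterion in
the literature.

\section{Background and preliminary results}\label{sec:background}

\begin{assum}
    Except in Proposition~\ref{prop:counter}, $(X,r)$ is an arbitrary finite left non-degenerate solution,
    $M=M(X,r)$ and $n=|X|\ge1$. Throughout, $K$ is a field.
\end{assum}

We need only the standard description of $M$ in terms of the left derived solution. It goes back to
\cite{So,LV}; for the form below see \cite[Proposition~3.2]{CJV} and \cite[Section~2]{CJVV}.

\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
    \item\label{R1} The map $s(x,y)=(y,\sigma_y(x))$ is a solution, called the \emph{left derived solution}.
    One has $s=\varphi r\varphi^{-1}$, where $\varphi(x,y)=(x,\lambda_x(y))$.
    \item\label{R2} The set $M$ carries a second monoid operation $+$, with the same identity element $1$, such that
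    \[A=(M,+)=\free{X\mid x+y=y+\sigma_y(x)\text{ for all }x,y\in X}=M(X,s).\]
    The length $|a|$ of an element $a$ is the same for both operations.
    \item\label{R3} The assignments $x\mapsto\lambda_x$ and $x\mapsto\sigma_x$ extend to a monoid homomorphism
    $\lambda\colon(M,\circ)\to\Aut(A)$ and a monoid antihomomorphism $\sigma\colon A\to\End(A)$. For all $a,b\in M$,
    \[a\circ b=a+\lambda_a(b),\qquad a+b=b+\sigma_b(a),\qquad\lambda_a\sigma_b=\sigma_{\lambda_a(b)}\lambda_a.\]
\end{enumerate}

In particular, $A+b\s b+A$ for all $b\in A$. The maps $\lambda_a$ and $\sigma_a$ send $X$ into $X$ and are
determined by their restrictions to $X$. We write $ka$ for the sum of $k$ copies of $a$. The \emph{socle} of $M$
is the submonoid
\[S=\Soc(M)=\{w\in M:\lambda_w=\id\}.\]
Note that $w\circ a=w+a$ for $w\in S$ and $a\in M$.

Put $v=(n!)^2$. Every map $f\colon X\to X$ satisfies $f^{2v}=f^v$. Hence the set of $q$-periodic points is
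$P=q^v(X)$.

\begin{lem}\label{lem:multiples}
    The following properties hold:
    \begin{enumerate}
        \item $2vx=vx\circ vq^v(x)$ for each $x\in X$.
        \item $vp\in S$ for each $p\in P$.
        \item If $a\in A$ and $|a|\ge kn$ then $a=a'+kx$ for some $a'\in A$ and $x\in X$.
    \end{enumerate}
    \begin{proof}
        We have $\lambda_{kx}^{-1}(x)=q^k(x)$ for all $k\ge0$. Indeed, if this holds for $k$ then
        $(k+1)x=kx\circ q^k(x)$, and so $\lambda_{(k+1)x}^{-1}(x)=\lambda_{q^k(x)}^{-1}(q^k(x))=q^{k+1}(x)$.
        Consequently $(k+l)x=kx\circ lq^k(x)$ for all $k,l\ge0$, which gives (1).

        Let $p\in P$ and $k=n!$. Since $q^k(p)=p$, the same formula shows that $vp=kp\circ\dotsb\circ kp$
        with $k$ factors. Thus $\lambda_{vp}=\lambda_{kp}^k=\id$, which is (2).

        For (3), some letter $y$ occurs at least $k$ times in a word representing $a$ in $A$. Move these
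        occurrences to the front, starting with the leftmost one, by means of $z+y=y+\sigma_y(z)$. Only the
        letters that are passed can change. Hence $a=ky+a'=a'+k\sigma_{a'}(y)$ for some $a'\in A$.
    \end{proof}
\end{lem}

For $x\in X$ put
\[Z_x=\{y\in X:\sigma_x^k(y)=\sigma_x^l(x)\text{ for some }k,l\ge0\}.\]
This is the connected component of $x$ in the graph of the map $\sigma_x$. Condition (3) of
Theorem~\ref{theorem:B} says that every $Z_x$ meets $P$.

\begin{lem}\label{lem:component}
    For $x,y\in X$ the following conditions are equivalent:
    \begin{enumerate}
        \item $y\in Z_x$.
        \item $y+vx=(v+1)x$.
        \item $y$ occurs in a word that represents a multiple of $x$ in $A$.
    \end{enumerate}
    \begin{proof}
        $(1)\Longrightarrow(2)$. As $\sigma_x^v(y)=\sigma_x^{jv}(y)$ for every $j\ge1$, this point lies in the forward
        orbit of $x$ under $\sigma_x$. So it equals $\sigma_x^l(x)$ for some $l$ with $0\le l<n\le v$, and
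        \[y+vx=vx+\sigma_x^l(x)=(v-l)x+\bigl(lx+\sigma_{lx}(x)\bigr)=(v-l)x+(x+lx)=(v+1)x.\]

        $(2)\Longrightarrow(3)$ is clear.

        $(3)\Longrightarrow(1)$. Let $u\in Z_x$. Applying $\sigma$ to $u+vx=(v+1)x$ gives
        $\sigma_x^v\sigma_u=\sigma_x^{v+1}$. Therefore a point $z$ lies in $Z_x$ if and only if $\sigma_u(z)$ does.
        It follows that one side of a defining relation of $A$ has both its letters in $Z_x$ if and only if the
        other side has. Since $x\in Z_x$, every word representing a multiple of $x$ has all its letters in $Z_x$.
    \end{proof}
\end{lem}

\section{Structure algebras that are not left Noetherian}\label{sec:counter}

Let $G$ be a non-trivial finite group with identity $e$, and let $d\ge1$. Put $X=G\times\{0,1,\dotsc,d\}$ and
write $g_i$ for $(g,i)$. Define
\[r(g_i,h_j)=((gh)_j,e_{i*_hj}),\quad\text{where}\quad
i*_hj=\begin{cases}j&\text{if }i\ne0\text{ and }h=e,\\0&\text{otherwise.}\end{cases}\]
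On $G\times\{0\}$ this is the known idempotent solution $(g,h)\mapsto(gh,e)$, see \cite{Idem}.
Theorem~\ref{theorem:A} is the case $|G|=2$, $d\in\{1,2\}$ of the next result, whose proof does not use
Section~\ref{sec:background}.

\begin{prop}\label{prop:counter}
    Let $(X,r)$ be as above and $M=M(X,r)$. Then:
    \begin{enumerate}
        \item $(X,r)$ is a left non-degenerate solution.
        \item $K[M]$ is not left Noetherian.
        \item If $d=1$ then $K[M]$ is right Noetherian.
        \item If $d\ge2$ then $K[M]$ has an infinite strictly ascending chain of two-sided ideals.
    \end{enumerate}
    \begin{proof}
        (1) The maps $\lambda_{g_i}\colon h_j\mapsto(gh)_j$ are bijective. Applying $r\times\id$, ${\id}\times r$
        and $r\times\id$ in turn, we get
        \[(g_i,h_j,k_l)\mapsto((gh)_j,e_{i*_hj},k_l)\mapsto((gh)_j,k_l,e_{\alpha})
        \mapsto((ghk)_l,e_{j*_kl},e_{\alpha}),\]
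        where $\alpha=(i*_hj)*_kl$. Applying ${\id}\times r$, $r\times\id$ and ${\id}\times r$ in turn, we get
        \[(g_i,h_j,k_l)\mapsto(g_i,(hk)_l,e_{j*_kl})\mapsto((ghk)_l,e_{i*_{hk}l},e_{j*_kl})
        \mapsto((ghk)_l,e_{j*_kl},e_{\beta}),\]
        where $\beta=(i*_{hk}l)*_e(j*_kl)$. Both $\alpha$ and $\beta$ equal $l$ if $h=k=e$ and $i,j,l\ne0$, and both
        equal $0$ otherwise. So the Yang--Baxter equation holds.

        (2) Call a word \emph{special} if none of its letters has index $0$ and every letter after the first has
        group component $e$. Factors of special words are special. The defining relations of $M$ are of two kinds.
        If $g_i\circ h_j$ is special, the relation reads
        \begin{equation}\label{eq:special}
            g_i\circ e_j=g_j\circ e_j\qquad(i,j\ne0).
        \end{equation}
        If $g_i\circ h_j$ is not special, the right-hand side ends in $e_0$, so it is not special either.
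        Hence a special word is equal in $M$ only to special words, and these have the same length, the same
        group components and the same last index. The non-special words thus form an ideal $I$ of $M$.

        Fix $g\ne e$ and put $u_k=g_1\circ e_1^k$ for $k\ge0$. These are distinct elements of $M\setminus I$.
        If $1\ne m\in M$ then $m\circ u_k\in I$, because the letter $g_1$ is no longer in first position.
        So $u_l\notin M\circ u_k$ for $l\ne k$, and the left ideals $\sum_{k\le N}K[M]\circ u_k$ form a strictly
        ascending chain.

        (3) Apply $r$ to the successive pairs of letters of a non-empty word, from right to left. The result is one
        letter followed by a word in $e_0$ and $e_1$. These two elements commute, as $r(e_0,e_1)=(e_1,e_0)$.
        So $K[M]$ is a finitely generated right module over a finitely generated commutative subalgebra.

        (4) Put $f_k=g_1\circ e_1^k-g_2\circ e_2^k$, with $g\ne e$. By the proof of (2), the $f_k$ are linearly
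        independent modulo $K[I]$, and $z\circ f_k\in K[I]$ for each $z\in X$. If $z=e_j$ with $j\ne0$, then
        \eqref{eq:special} shows that both terms of $f_k\circ z$ equal $g_j\circ e_j^{k+1}$, so $f_k\circ z=0$.
        For all other $z\in X$ we have $f_k\circ z\in K[I]$. Hence the subspaces $K[I]+\sum_{k\le N}Kf_k$ form a
        strictly ascending chain of two-sided ideals.
    \end{proof}
\end{prop}

For $d=1$ the relations \eqref{eq:special} are trivial, so $g_1\circ e_1^k$ cannot be rewritten at all. The
obstruction is then the same as in Dieudonn\'e's classical example $\mathbb{Z}\free{x,y}/(yx,y^2)$ of a ring
that is Noetherian on one side only (see \cite[Chapter~I]{CE}).

\begin{rem}
    The error in \cite{CJKV} lies in Proposition~3.1(3). That proposition correctly writes $M$ as a finite union
    of sets $f\circ\free{Q}$ with $Q\s S$, and then claims that $M$ is also a finite union of sets $\free{Q}\circ f$.
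    In its proof the product $a\circ b$, with $b\in\free{Q}$, is evaluated as $a+b$. The correct value is
    $a+\lambda_a(b)$, and $\lambda_a(b)$ need not belong to $S$. The claim itself fails in the example above.
    Every left divisor $m\ne1$ of $u_k$ has $\lambda_m=\lambda_{g_1}\ne\id$, so $u_k\in S\circ f$ forces $f=u_k$.
\end{rem}

\section{Left Noetherian structure algebras}\label{sec:lnoeth}

We return to an arbitrary finite left non-degenerate solution. The substance of Theorem~\ref{theorem:B} is in
the following proposition.

\begin{prop}\label{prop:main}
    Suppose that for each $x\in X$ there is $w_x\in S$ with $w_x+vx=2vx$. Then $K[M]$ is a Noetherian left
    $K[S]$-module.
    \begin{proof}
        For $b\in A$ let $V_b$ be the linear span of $A+b$ in $K[M]$, and put
        \[T(b)=\{x\in X:b\in vx+A\}.\]
        Since $S$ acts on the left by addition, $V_b$ is a $K[S]$-submodule. Since $A+b\s b+A$, we have
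        $T(b)\s T(a+b)$ for all $a\in A$. We first show that
        \begin{equation}\label{eq:key}
            w_x\circ(a+b)=vx+a+b=a+vx+b\qquad\text{for }a,b\in A\text{ and }x\in T(b).
        \end{equation}
        The first equality holds because $a+b\in vx+A$ and $w_x+vx=2vx$. The second holds because $b\in vx+A$ and
        \[vx+a+vx=2vx+\sigma_x^v(a)=2vx+\sigma_x^{2v}(a)=a+2vx.\]

        We prove that $V_b$ is Noetherian by downward induction on $|T(b)|$. This suffices, as $V_1=K[M]$.
        If $x\notin T(b)$ then $T(vx+b)\supseteq T(b)\cup\{x\}$. So, by induction, the submodule
        \[U=\sum_{x\in X\setminus T(b)}V_{vx+b}\]
        of $V_b$ is Noetherian (it is zero when $T(b)=X$). It remains to consider $V_b/U$.

        Let $x,y\in T(b)$ and $c\in A+b$. Then $x,y\in T(c)$, and \eqref{eq:key} gives
        \[w_x\circ w_y\circ c=vx+vy+c=vy+vx+c=w_y\circ w_x\circ c.\]
        Hence $V_b/U$ is a module over the commutative polynomial algebra $C=K[t_x:x\in T(b)]$, with $t_x$ acting
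        as $w_x$. Each of its $K[S]$-submodules is a $C$-submodule.

        If $|a|\ge vn$ then $a=a'+vx$ for some $a'\in A$ and $x\in X$, by Lemma~\ref{lem:multiples}(3). If
        $x\notin T(b)$ then $a+b\in U$. If $x\in T(b)$ then $a+b=w_x\circ(a'+b)$, by \eqref{eq:key}. So the finitely
        many elements $a+b$ with $|a|<vn$ generate $V_b/U$ over $C$. By Hilbert's basis theorem, $V_b/U$ is
        Noetherian over $C$, and therefore over $K[S]$.
    \end{proof}
\end{prop}

We can now prove Theorem~\ref{theorem:B}, with two more equivalent conditions.

\begin{thm}\label{thm:criterion}
    Let $(X,r)$ be a finite left non-degenerate solution, $M=M(X,r)$ and $S=\Soc(M)$.
    The following conditions are equivalent:
    \begin{enumerate}
        \item $K[M]$ is left Noetherian.
        \item $M$ satisfies the ascending chain condition on left ideals.
        \item For each $x\in X$ there are $w\in S$ and integers $j>i\ge0$ with $w+ix=jx$.
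        \item $Z_x\cap P\ne\vn$ for each $x\in X$.
        \item $K[M]$ is a Noetherian left $K[S]$-module.
    \end{enumerate}
    \begin{proof}
        The implications $(5)\Longrightarrow(1)\Longrightarrow(2)$ are clear.

        $(2)\Longrightarrow(3)$. Infinitely many multiples of $x$ have the same image under $\lambda$. The left ideal
        they generate is generated by finitely many of them. So two of them satisfy $jx=w\circ ix$ with $j>i$ and
        $w\in M$. As $\lambda_{jx}=\lambda_{ix}$, we get $w\in S$, and thus $w+ix=jx$.

        $(3)\Longrightarrow(4)$. For every $k\ge1$ we have $kw\in S$ and $kw+ix=(i+k(j-i))x$. So we may assume
        $|w|\ge2vn$. By parts (3) and (1) of Lemma~\ref{lem:multiples}, there are $a\in A$ and $y\in X$ such that,
        with $z=\lambda_a^{-1}(y)$ and $p=q^v(z)\in P$,
        \[w=a+2vy=a\circ2vz=c\circ vp,\qquad\text{where }c=a\circ vz.\]
        Both $w$ and $vp$ lie in $S$, hence so does $c$. Therefore $c+vp+ix=jx$, and $p\in Z_x$ by
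        Lemma~\ref{lem:component}.

        $(4)\Longrightarrow(5)$. For $x\in X$ choose $p\in Z_x\cap P$ and put $w_x=vp$. Then $w_x\in S$ by
        Lemma~\ref{lem:multiples}(2), and $w_x+vx=2vx$ by $v$ applications of the equality $p+vx=(v+1)x$ of
        Lemma~\ref{lem:component}. Now apply Proposition~\ref{prop:main}.
    \end{proof}
\end{thm}

\begin{ex}
    For the solutions of Section~\ref{sec:counter} we have $q(g_i)=e_i$, so $P=\{e_0,\dotsc,e_d\}$. The map
    $\sigma_{g_1}$ sends $g_1,\dotsc,g_d$ to $g_1$ and all other points to $g_0$. Hence
    $Z_{g_1}=\{g_1,\dotsc,g_d\}$, which misses $P$ when $g\ne e$, in agreement with Proposition~\ref{prop:counter}.
\end{ex}

\section{Some classes of solutions}\label{sec:classes}

Parts (1), (2) and (3) of the next corollary are known from \cite{CJVV}, \cite{Idem} and \cite{JKVA},
respectively. Parts (4) and (5) are stated in \cite[Propositions~5.2(5) and~6]{CJKV}, the former for
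cancellative $M$, where they rest on the assertion disproved above.

\begin{cor}\label{cor:classes}
    Let $(X,r)$ be a finite left non-degenerate solution and $M=M(X,r)$. Then $K[M]$ is left Noetherian in each
    of the following cases:
    \begin{enumerate}
        \item $q$ is bijective.
        \item $r^2=r$.
        \item $r$ is bijective.
        \item $M$ is right cancellative.
        \item All the maps $\rho_y$ are equal to one map $\rho$.
    \end{enumerate}
    Moreover, the algebra $K[A]$ of the left derived monoid is always left Noetherian.
    \begin{proof}
        In case (1) we have $P=X$, so $x\in Z_x\cap P$. This applies to the left derived solution, whose diagonal
        map is the identity, and so proves the last statement. In case (2), \eqref{R1} gives $s^2=s$, so
        $\sigma_x(y)=x$ for all $x,y\in X$. Thus $Z_x=X$. In both cases Theorem~\ref{thm:criterion}(4) holds.

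        For the other cases put $\delta_b=\lambda_b^{-1}\sigma_b$ for $b\in M$. This is a length preserving
        endomorphism of $A$, and \eqref{R3} gives $\delta_{b\circ c}=\delta_c\delta_b$. Fix $x\in X$ and put $a=vx$.
        Let $S_v$ be the finite set of elements of $S$ of length $v$. For $w\in S_v$ we have
        \begin{equation}\label{eq:delta}
            a\circ\delta_a(w)=w+a=w\circ a\qquad\text{and}\qquad a\circ\delta_a(a)=2a=a\circ vq^v(x).
        \end{equation}
        Applying $\lambda$, we see that $\delta_a(S_v)\s S_v$ and $\delta_a(a)\in S_v$. It is enough to find $w\in S_v$
        with $\delta_a(w)=\delta_a(a)$, for then $w+a=2a$ by \eqref{eq:delta}, and Theorem~\ref{thm:criterion}(3) holds.

        Such an element exists if $\delta_a$ is injective on $S_v$, since it then permutes $S_v$. In case (3) all the
        maps $\sigma_y$ are bijective by \eqref{R1}, so $\delta_a$ permutes the elements of length $v$. In case (4)
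        injectivity on $S_v$ follows from the first part of \eqref{eq:delta}. Finally, in case (5) we have
        $\delta_y=\rho$ on $X$ for every $y\in X$. So $\delta_a$ restricts to $\rho^v$ on $X$ and is idempotent, and
        we can take $w=\delta_a(a)$.
    \end{proof}
\end{cor}

\begin{rem}
    If $r^2=\id$ then every $\sigma_x$ is the identity, so $Z_x=\{x\}$. Corollary~\ref{cor:classes}(3) and
    Theorem~\ref{thm:criterion} then show that $q$ is bijective. This is Rump's theorem that finite cycle sets
    are non-degenerate \cite{Ru}.
\end{rem}

\begin{rem}
    The general assertion is also quoted in the proof of \cite[Theorem~4]{CJKV}, to identify the Gelfand--Kirillov
    dimension of $K[M]$ with its classical Krull dimension. Theorem~\ref{thm:criterion} says for which solutions
    that step is justified. We make no claim about the equality for the remaining solutions, or about the other
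    results of \cite{CJKV}.
\end{rem}

\end{document}
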